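\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{war}[thm]{Achtung!}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notat*}{Notation}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\Syn}{\mathsf{Syn}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\y}{\mathsf{y}}
\DeclareMathOperator*{\colim}{colim}

\title{A Lindstr\"om theorem for fragments of geometric logic}
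\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which bounded fragments of geometric logic are conceptually complete, among all those that extend regular logic and allow the addition of constants. Up to closure, they are exactly regular logic and, for each infinite regular cardinal $\kappa$, the logic with disjunctions of fewer than $\kappa$ formulas, each with or without falsum. Every other such fragment, and there is a proper class of them, already fails the weak form of conceptual completeness due to Makkai and Reyes. Among the same fragments, coherent logic is the largest one with Craig interpolation. Along the way we give these fragments an explicit syntax, and we prove a definability theorem for every logic generated by a set of lex colimits, which computes the closure operator of the Galois connection between logics and doctrines. Finally, we show that a doctrine need not be tight in its closure.
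\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Logics that name all their concepts}

Makkai and Reyes proved that an interpretation between pretopoi which does not change the category of models is an equivalence \cite{MR77}; see also \cite{Pit87}. Informally, whatever a coherent theory defines implicitly already has a name in it. Makkai later strengthened this: every functor on models which respects ultraproducts is definable \cite{Mak87}. These are the weak and the strong form of \emph{conceptual completeness}. They have many descendants, among the latest \cite{Saa25,MY26}, each of which concerns a logic fixed in advance.

Di Liberti and Ye \cite{DLY25} made it possible to let the logic vary. They define a fragment of geometric logic, or \emph{logic}, as a class $\Hc$ of geometric morphisms, whose direct images play the role of ultraproducts. They attach to it a doctrine $\T^{\Hc}$, whose algebras are the theories of the fragment, and they formulate Makkai's theorem as a property of $\Hc$. This turns the following into a mathematical problem \cite[Question 6.3.9]{DLY25}:
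\[ \textit{Which fragments of geometric logic are conceptually complete?} \]

\subsection*{What was known}

Di Liberti, Tarantino and Ye \cite{DLTY26a} proved conceptual completeness for four finitary fragments: coherent, regular, finitary disjunctive, and essentially algebraic with falsum. Their arguments treat one fragment at a time, and they express the hope for a modular proof. In \cite{DLTY26b} they set up a Galois connection between logics and doctrines, and relate the two forms of conceptual completeness under a \emph{tightness} hypothesis. They leave open the description of the fixpoints, and whether tightness always holds. A further obstacle is that a logic comes with no syntax. For instance, the interpolation theorem of \cite{DLY26} applies to suitable fragments between regular and coherent logic, but it was not known what these fragments are.

\subsection*{Contribution and structure of the paper}

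We answer the question for all closed logics that have existential quantification and in which constants can be added to a theory. More precisely, we call a bounded logic \emph{admissible} if it extends regular logic and its doctrine preserves slicing in the sense of \cite{DLY26}. The \emph{standard} fragments are regular logic and, for an infinite regular $\kappa$, regular logic with nonempty disjunctions of size $<\kappa$, each with or without falsum. As in Lindstr\"om's theorem \cite{Lin69}, a property of the familiar logics turns out to characterise them.

\begin{thm*}[\ref{thm:main}]
For an admissible logic $\Hc$ with doctrine $\T=\T^{\Hc}$, the following are equivalent:
\begin{enumerate}
\item the closure $\Hc_{\T}$ of $\Hc$ is conceptually complete;
\item every Morita-equivalence between small $\T$-algebras is an equivalence;
\item $\T$ is the doctrine of a standard fragment.
\end{enumerate}
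\end{thm*}

In particular, there is no conceptual completeness theorem valid for all fixpoints of the Galois connection. It fails, for example, for coherent logic with disjunctions of $\omega_1$-chains.

After the recollections of Section~\ref{sec:prelim}, in Section~\ref{sec:proof} we treat the logic generated by an arbitrary set of weights, admissible or not. We give a sound and complete proof system for it, and we deduce that its syntactic categories consist of suitably `coherent' objects (Theorem~\ref{thm:definability}). This computes the closure of every doctrine generated by a set of weights, and it proves conceptual completeness for all standard fragments at once.

In Section~\ref{sec:syntax} we show that the closure of an admissible logic is regular logic together with, possibly, falsum, binary disjunction, and a class of directed disjunctions (Theorem~\ref{thm:syntax}). Exactly four of these lie between regular and coherent logic.

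Section~\ref{sec:counter} is the core of the paper. For each non-standard fragment we construct a propositional theory which implicitly defines a sentence that the fragment cannot express. In Section~\ref{sec:lindstrom} we deduce the main theorem, and we show that Craig interpolation fails for every admissible logic beyond the four finitary ones (Theorem~\ref{thm:interpolation}). In Section~\ref{sec:boundary} we show that neither the existential quantifier nor slicing can be dropped from the hypotheses, and we refute tightness (Theorem~\ref{thm:tight}).

Several ingredients are borrowed. Describing a lex colimit by a cover and by covers of its kernels goes back to Kock's postulated colimits \cite{Koc89,GL12}. Our coherent objects are modelled on \cite[Exp.~VI]{SGA4}. The standard doctrines are essentially Shulman's $\kappa$-ary exact completions \cite{Shu12}, and for regular and coherent logic the positive half of the main theorem is in \cite{DLTY26a}. The theory of Section~\ref{sec:counter} is inspired by Johnstone's non-sober dcpo \cite{Joh81} and by its iteration in the solution of the Ho--Zhao problem \cite{HGJX18}. Those examples involve directed joins alone, whereas ours must also withstand conjunctions, small disjunctions, quantifiers and quotients.

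\begin{notat*}
We work with the axiom of choice. A topos is a Grothendieck topos, `lex' refers to finite limits, `small' means essentially small, and full subcategories are replete. The Yoneda embedding is $\y$, and $\|X\|$ is the image of $X\to 1$. Directed preorders are nonempty. For a preorder $P$, a \emph{$P$-union} is the union of a monotone $P$-indexed family of subobjects. A cardinal is regarded as a discrete preorder, unless we speak of chains.
\end{notat*}

\section{Weights, doctrines and logics}\label{sec:prelim}

We begin by restating, in the language of weighted colimits, the part of the theory that we shall use.

\subsection{Weights}
A \emph{weight} is a presheaf $\varphi$ on a small lex category $\mc C$. A \emph{model} of $\mc C$ in a topos $\mc E$ is a lex functor $M\colon\mc C\to\mc E$, and $\varphi*M$ denotes the weighted colimit. By Diaconescu's theorem, $-*M\colon\Psh(\mc C)\to\mc E$ is lex and cocontinuous.

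An \emph{element} of $\varphi$ is a pair $p=(c_p,x_p)$ with $x_p\in\varphi(c_p)$. It determines a \emph{leg} $Mc_p\to\varphi*M$, and the legs form an epimorphic family. The \emph{kernels} of $\varphi$ are the weights $\varphi_{pq}=\y c_p\times_\varphi\y c_q$.

A lex functor $F\colon\mc E\to\mc F$ between topoi \emph{preserves} $\varphi$ if the comparison $\varphi*FM\to F(\varphi*M)$ is invertible for every model $M$. Both sides are lex in $\varphi$ and agree on representables, so $F$ then preserves the kernels of $\varphi$ as well.

\begin{exa}[Images and unions]\label{exa:weights}
On the free lex category on an arrow $u$, let $\iota$ be the image of $\y u$. For a preorder $P$, on the free lex category on an object $z$ with a monotone family of subobjects $(z_p)_{p\in P}$, let $\upsilon_P=\bigcup_p\y z_p$. To preserve $\iota$ is to preserve epimorphisms, and to preserve $\upsilon_P$ is to preserve $P$-unions. These weights are subobjects of representables, so their kernels are representable.
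\end{exa}

\begin{lem}[Comparison]\label{lem:comparison}
Let $\theta\colon G\Rightarrow F$ be a transformation of lex functors between topoi, with $G$ cocontinuous. Consider epimorphic families $\{a_k\to X\}_k$ and $\{a_{klm}\to a_k\times_Xa_l\}_m$ which $F$ sends to epimorphic families. If $\theta$ is invertible at all $a_k$ and $a_{klm}$, then it is invertible at $X$.
\end{lem}
\begin{proof}
By naturality, $\theta$ is an epimorphism at $a_k\times_Xa_l$. Hence $G(a_k\times_Xa_l)$ and $F(a_k\times_Xa_l)$ are the same subobject of $Ga_k\times Ga_l\cong Fa_k\times Fa_l$. Thus $GX$ and $FX$ are quotients of $\coprod_kGa_k$ by the same equivalence relation, compatibly with $\theta_X$.
\end{proof}

\subsection{Doctrines and logics}\label{ssec:recall}
A \emph{doctrine} $\T$ is a full relative submonad of the presheaf construction on small lex categories \cite[Def.~1.2.1]{DLTY26b}. Equivalently, it is a completion under lex colimits in the sense of \cite{GL12}. We write $\varphi\in\T$ if $\varphi\in\T(\mc C)$, and we then call $\varphi*M$ a \emph{$\T$-colimit}. We use the following facts.
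\begin{itemize}
\item[i.] Morphisms of $\T$-algebras, or \emph{$\T$-morphisms}, are the lex functors preserving $\T$-colimits. A full subcategory of a topos closed under finite limits and $\T$-colimits is a $\T$-algebra; we call it a \emph{subalgebra} of the topos. See \cite[\S1.2]{DLTY26b} and \cite[\S\S3--4]{GL12}.
\item[ii.] A small $\T$-algebra $\mc A$ is, via $\y$, a subalgebra of its \emph{classifying topos} $j\colon\Cl_\T(\mc A)\hookrightarrow\Psh(\mc A)$, and $j^*\varphi$ is representable for all $\varphi\in\T(\mc A)$. Restriction to $\mc A$ identifies geometric morphisms $\mc E\to\Cl_\T(\mc A)$ with $\T$-morphisms $\mc A\to\mc E$. See \cite[\S\S3.2--3.3]{DLTY26b}.
\end{itemize}
A morphism $\mc A\to\mc A'$ of small $\T$-algebras is a \emph{Morita-equivalence} if it induces an equivalence of classifying topoi. Equivalently, restriction along it is an equivalence on $\T$-morphisms into any topos.

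A \emph{logic} is a class $\Hc$ of geometric morphisms. A topos $\mc X$ is \emph{formally in} $\Hc$ if the right Kan extension $\ran_fx$ exists in the 2-category of topoi, for all $f\colon\mc E\to\mc F$ in $\Hc$ and $x\colon\mc E\to\mc X$. Its counit transposes to a transformation
\[ \theta^{f,x}\colon(\ran_fx)^*\Longrightarrow f_*x^*. \]
Right Kan extensions into the object classifier are direct images \cite[\S1.3]{DLY25}. Hence the \emph{syntactic category} $\Syn^\Hc(\mc X)$ consists of those $X\in\mc X$ at which every $\theta^{f,x}$ is invertible. The logic is \emph{bounded} if all its syntactic categories are small.

For $\mc X=\Psh(\mc C)$, the extension of a model $M$ is the model $f_*M$. Therefore the doctrine $\T^\Hc(\mc C)=\Syn^\Hc(\Psh\,\mc C)$ consists of the weights preserved by $f_*$ for all $f\in\Hc$. Conversely, $\Hc_\T$ is the class of those $f$ such that $f_*$ is a $\T$-morphism. This is the Galois connection of \cite{DLTY26b}. We call $\Hc_{\T^\Hc}$ the \emph{closure} of $\Hc$, and the fixpoints \emph{closed} logics. A logic and its closure have the same doctrine.

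\begin{rem}\label{rem:locus}
The objects at which a transformation between $\T$-morphisms is invertible are closed under finite limits and $\T$-colimits. In particular, $\Syn^\Hc(\mc X)$ is a $\T^\Hc$-subalgebra of $\mc X$.
\end{rem}

For $\T=\T^\Hc$ with $\Hc$ bounded, $\Cl_\T(\mc A)$ is formally in $\Hc$ and $\mc A\subseteq\Syn^\Hc(\Cl_\T\mc A)$ \cite[\S3.2]{DLTY26b}. The following is equivalent to the original definition by \cite[Cor.~2.2.3]{DLTY26a}.

\begin{defn}[Conceptual completeness]
A bounded logic $\Hc$, with doctrine $\T$, is \emph{conceptually complete} if $\mc A=\Syn^\Hc(\Cl_\T\mc A)$ for every small $\T$-algebra $\mc A$.
\end{defn}

\section{A proof system for a logic}\label{sec:proof}

In this section $\Phi$ is an arbitrary \emph{set} of weights. Let $\Hc_\Phi$ be the class of geometric morphisms whose direct image preserves $\Phi$, and let $\T_\Phi$ be its doctrine. Since $\Phi\subseteq\T_\Phi$, the logic $\Hc_\Phi$ is closed. Our aim is to compute its syntactic categories.

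\subsection{Covers}

\begin{defn}[$\Phi$-covers]\label{def:covers}
Let $X$ be an object of a topos. A \emph{basic cover} of $X$ is the pullback of the family of legs of $\psi*M$ along a map $X\to\psi*M$, where $M$ is a model and $\psi$ is a member of $\Phi$ or a kernel of one. The \emph{$\Phi$-covers} are the families of maps with common codomain generated by two rules:
\begin{enumerate}
\item a family containing a split epimorphism is a $\Phi$-cover;
\item a family is a $\Phi$-cover if its pullback along each member of some basic cover is a $\Phi$-cover.
\end{enumerate}
\end{defn}

Thus every $\Phi$-cover has a well-founded derivation, and basic covers are $\Phi$-covers. Induction on derivations gives three closure properties. A family refined by a $\Phi$-cover is a $\Phi$-cover. A pullback of a $\Phi$-cover is a $\Phi$-cover. Rule (2) remains valid with any $\Phi$-cover in place of the basic cover.

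\begin{thm}[Soundness and completeness]\label{thm:completeness}
\leavevmode
\begin{enumerate}
\item A lex functor between topoi preserves $\Phi$ if and only if it sends basic covers to epimorphic families. It then does so for all $\Phi$-covers.
\item A family in a topos $\mc E$ is a $\Phi$-cover if and only if $f_*$ sends it to an epimorphic family for every $f\in\Hc_\Phi$ with domain $\mc E$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) If $F$ preserves $\psi$, it sends the legs of $\psi*M$, and hence their pullbacks, to epimorphic families. The claim about $\Phi$-covers follows by induction. For the converse, apply Lemma~\ref{lem:comparison} to the transformation $-*FM\Rightarrow F(-*M)$, covering $\varphi\in\Phi$ and its kernels by all their elements.

(2) One direction is (1). For the other, we first show that each $b\in\mc E$ has a \emph{set} $\Sigma(b)$ of basic covers such that every basic cover of $b$ is refined by one of them. Fix $\psi$ as in Definition~\ref{def:covers}, defined on $\mc C$. The category of models of $\mc C$ in $\mc E$ is locally presentable, with pointwise filtered colimits \cite[Ch.~1]{AR94}. Choose a regular $\mu$ such that this category is locally $\mu$-presentable and $b$ is $\mu$-presentable. Every map $b\to\psi*M$ then factors through $\psi*M_0$ for some $M_0\to M$ with $M_0$ $\mu$-presentable. The basic cover given by $M_0$ refines the one given by $M$, and there is only a set of such data up to isomorphism.

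Now let $\mc U$ be a family with codomain $X$ satisfying the hypothesis. In $\omega$ steps, construct a small full subcategory $\mc D\subseteq\mc E$ which contains $X$, is closed under finite limits, and contains the domains of all maps occurring in $\Sigma(b)$ for $b\in\mc D$. Let $J$ consist of the sieves in $\mc D$ which are $\Phi$-covers in $\mc E$. By the closure properties above, $J$ is a Grothendieck topology. Since $\Phi$-covers are epimorphic, the inclusion of $\mc D$ induces a geometric morphism
\[ n\colon\mc E\to\Sh(\mc D,J),\qquad n_*Y=\mc E(-,Y)|_{\mc D}. \]
For a family $\mc V$ with codomain $Y$, the family $n_*\mc V$ is epimorphic exactly when, for each $b\to Y$ with $b\in\mc D$, the sieve of those $b'\to b$ whose composite to $Y$ factors through a member of $\mc V$ lies in $J$. If $\mc V$ is basic, this sieve contains a cover from $\Sigma(b)$. So $n\in\Hc_\Phi$ by (1), and therefore $n_*\mc U$ is epimorphic. Taking $b\to Y$ to be the identity of $X$, we see that $\mc U$ is refined by a $\Phi$-cover.
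\end{proof}

\subsection{Definability}

\begin{defn}[Compactness]
An object $X$ of a topos is \emph{$\Phi$-compact} if every epimorphic family with codomain $X$ is a $\Phi$-cover.
\end{defn}

\begin{prop}\label{prop:compact}
If $\mc X$ is formally in $\Hc_\Phi$, every object of $\Syn^{\Hc_\Phi}(\mc X)$ is $\Phi$-compact. Consequently, $\Hc_\Phi$ is bounded.
\end{prop}
\begin{proof}
Let $X$ be such an object and $\mc U$ an epimorphic family onto $X$. For $f\in\Hc_\Phi$ with domain $\mc X$, the family $(\ran_f\mathrm{id})^*\mc U$ is epimorphic and $\theta^{f,\mathrm{id}}$ is invertible at $X$. By naturality $f_*\mc U$ is epimorphic. Hence $\mc U$ is a $\Phi$-cover by Theorem~\ref{thm:completeness}.

Let $\lambda$ be an infinite regular cardinal larger than the size of every basic cover. By induction, every $\Phi$-cover has an epimorphic subfamily of size $<\lambda$. So $X$ is a quotient of a coproduct of fewer than $\lambda$ objects from a fixed generating set. Up to isomorphism, there is only a set of such quotients.
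\end{proof}

\begin{thm}[Definability]\label{thm:definability}
Let $\mc X$ be formally in $\Hc_\Phi$, and let $\mc G\subseteq\Syn^{\Hc_\Phi}(\mc X)$ generate $\mc X$. For $X\in\mc X$, the following are equivalent:
\begin{enumerate}
\item $X\in\Syn^{\Hc_\Phi}(\mc X)$;
\item $X$ and all pullbacks $a\times_Xb$ with $a,b\in\mc G$ are $\Phi$-compact;
\item $X$ and all these pullbacks have $\Phi$-covers by objects of $\mc G$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Proposition~\ref{prop:compact}, as syntactic categories are closed under pullbacks. $(2)\Rightarrow(3)$ is clear. For $(3)\Rightarrow(1)$, each $f_*x^*$ preserves $\Phi$, so it sends $\Phi$-covers to epimorphic families. Lemma~\ref{lem:comparison} therefore applies to $\theta^{f,x}$.
\end{proof}

\begin{cor}[The closure of a doctrine]\label{cor:closure}
A weight lies in $\T_\Phi$ if and only if it and its kernels have $\Phi$-covers by representables. Every lex functor between topoi which preserves $\Phi$ is a $\T_\Phi$-morphism. If $\T$ is the least doctrine containing $\Phi$, then $\Hc_\T=\Hc_\Phi$ and $\T^{\Hc_\T}=\T_\Phi$.
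\end{cor}
\begin{proof}
The first claim is the theorem for $\mc X=\Psh(\mc C)$. If $F$ preserves $\Phi$, then so does $F(-*M)$, and the second claim follows from the first by Lemma~\ref{lem:comparison}. The third holds because $\Phi\subseteq\T\subseteq\T_\Phi$.
\end{proof}

\subsection{The standard fragments}

\begin{defn}[Standard fragments]
An \emph{arity} is an interval of cardinals $\Lambda=[0,\kappa)$ or $\Lambda=[1,\kappa)$, where $\kappa$ is $2$ or infinite and regular. The \emph{standard} logic $\Hc_\Lambda$ and doctrine $\T_\Lambda$ are those associated with
\[ \Phi_\Lambda=\{\iota\}\cup\{\upsilon_\lambda\mid\lambda\in\Lambda\}. \]
\end{defn}

Regular logic $\Hc_{\mathrm{matte}}$ is $\Hc_{[1,2)}$, and coherent logic $\Hc_{\mathrm{flat}}$ is $\Hc_{[0,\omega)}$. Call a family \emph{$\Lambda$-ary} if its size lies in $\Lambda$. Up to mutual refinement, the basic covers for $\Phi_\Lambda$ are the single epimorphisms and the $\Lambda$-ary covers by subobjects. Since $\Lambda$ is closed under $\Lambda$-ary sums, the $\Phi_\Lambda$-covers are the families with a $\Lambda$-ary epimorphic subfamily. So Corollary~\ref{cor:closure} gives
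\begin{equation}\label{eq:standard}
\varphi\in\T_\Lambda\iff\text{$\varphi$ and its kernels have $\Lambda$-ary generating families.}
\end{equation}

\begin{thm}\label{thm:standard}
Every standard logic is conceptually complete.
\end{thm}
\begin{proof}
Let $\mc A$ be a small $\T_\Lambda$-algebra. We claim that an object $X$ of its classifying topos lies in $\mc A$ as soon as it has a $\Lambda$-ary epimorphic family $\{a_k\to X\}$ with all $a_k$ and $a_k\times_Xa_l$ in $\mc A$. Indeed, let $\varphi\subseteq j_*X$ be the subpresheaf generated by this family. Its kernels are pullbacks of the maps $a_k\times_Xa_l\to a_k\times a_l$ along maps of $\mc A$, so they are representable. Thus $\varphi\in\T_\Lambda(\mc A)$ by \eqref{eq:standard}, and $X\cong j^*\varphi$ lies in $\mc A$.

The claim applies to every $\Phi_\Lambda$-compact subobject $X$ of an object $a\in\mc A$, because there $a_k\times_Xa_l=a_k\times_aa_l$. Now let $X$ lie in the syntactic category. By Theorem~\ref{thm:definability}, $X$ has a $\Lambda$-ary epimorphic family from $\mc A$, and each $a_k\times_Xa_l$ is a compact subobject of $a_k\times a_l$. These pullbacks therefore lie in $\mc A$, and the claim applies to $X$.
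\end{proof}

\section{The syntax of a fragment}\label{sec:syntax}

We now return to logics which are not given by weights in advance. We shall see that, once quantifiers and constants are available, every further logical operation is a disjunction.

\subsection{Slicing}
Recall that $\Psh(\mc C/c)\simeq\Psh(\mc C)/\y c$. We write $|\psi|$ for the presheaf on $\mc C$ underlying $\psi\in\Psh(\mc C/c)$. Following \cite{DLY26}, a doctrine \emph{preserves slicing} if this equivalence restricts to $\T(\mc C/c)\simeq\T(\mc C)/\y c$; that is, if $\psi\in\T$ exactly when $|\psi|\in\T$. In logical terms, slicing a theory adds a constant to it.

\begin{lem}\label{lem:slicing}
Let $\T=\T^\Hc$. If $\T$ preserves slicing and $F\colon\mc E\to\mc F$ is a $\T$-morphism between topoi, then so is $F/Z\colon\mc E/Z\to\mc F/FZ$ for every $Z$. Conversely, if $f_*/Z$ is a $\T$-morphism for all $f\in\Hc$ and all $Z$, then $\T$ preserves slicing.
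\end{lem}
\begin{proof}
A model $M\colon\mc C\to\mc E$ induces a model $M/c\colon\mc C/c\to\mc E/Mc$. The object underlying $\psi*(M/c)$ is $|\psi|*M$, since both are cocontinuous in $\psi$ and agree on representables. Hence
\begin{equation}\label{eq:slice}
F/Mc\text{ preserves }\psi*(M/c)\iff F\text{ preserves }|\psi|*M.
\end{equation}
Suppose that $\T$ preserves slicing, and consider $\varphi\in\T(\mc C')$ and a model $N\colon\mc C'\to\mc E/Z$. Let $M\colon\mc C\hookrightarrow\mc E$ be a small full subcategory, closed under finite limits, containing $Z$ and the values of $N$. Then $N=(M/Z)\circ N'$ with $N'$ lex, and $\varphi*N=\psi*(M/Z)$ for $\psi=\T(N')(\varphi)\in\T(\mc C/Z)$. Since $|\psi|\in\T$, the functor $F/Z$ preserves this colimit by \eqref{eq:slice}.

Under the converse hypothesis, \eqref{eq:slice} shows that $\psi\in\T$ implies $|\psi|\in\T$. The other implication holds in any doctrine: $\psi$ is the pullback of $|\psi|\times\y c\to\y c\times\y c$ along the diagonal, and the base change $-\times\y c$ maps $\T(\mc C)$ into $\T(\mc C/c)$.
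\end{proof}

\begin{defn}[Admissible logics]
A logic $\Hc$ is \emph{admissible} if it is bounded, $\Hc\subseteq\Hc_{\mathrm{matte}}$, and $\T^\Hc$ preserves slicing.
\end{defn}

\begin{exa}\label{exa:admissible}
Let $\Phi$ consist of $\iota$ and any set of weights $\upsilon_P$. Images and unions in a slice are computed in the base, so $F/Z$ preserves $\Phi$ whenever $F$ does. By Proposition~\ref{prop:compact}, Corollary~\ref{cor:closure} and Lemma~\ref{lem:slicing}, $\Hc_\Phi$ is admissible. In particular, the standard logics are admissible.
\end{exa}

\begin{war}
Until the end of Section~\ref{sec:lindstrom}, $\Hc$ is an admissible logic and $\T=\T^\Hc$.
\end{war}

\subsection{From weights to disjunctions}

\begin{defn}[Shapes]
A preorder $P$ is a \emph{shape} of $\T$ if $\upsilon_P\in\T$. Equivalently, every $\T$-morphism between topoi preserves $P$-unions.
\end{defn}

For a weight $\varphi$, let $P_\varphi$ be its set of elements, with $p\le q$ if some $c_p\to c_q$ restricts $x_q$ to $x_p$. The cofinal subsets of $P_\varphi$ are the generating families of $\varphi$, and $\varphi*M$ is the $P_\varphi$-union of the images of its legs.

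\begin{prop}\label{prop:extraction}
If $\varphi\in\T$, then $P_\varphi$ is a shape of $\T$.
\end{prop}
\begin{proof}
Let $F\colon\mc E\to\mc F$ be a $\T$-morphism between topoi and let $U=\bigcup_pU_p$ be a $P_\varphi$-union in $\mc E$. Put $Y=\coprod_pU_p$, so that $\mc E/Y\simeq\prod_p\mc E/U_p$. Let $M$ be the model in $\mc E/Y$ whose $p$-th component is the constant model associated with $\mc C(c_p,-)\colon\mc C\to\Set$. The $p$-th component of $\varphi*M$ is the constant object $\varphi(c_p)$, so the elements $x_p$ define a global element of $\varphi*M$.

Pull the leg at $q$ back along this global element, obtaining $W_q\to Y$. Its $p$-th component is the constant object on the set of maps $c_p\to c_q$ restricting $x_q$ to $x_p$. This set is empty unless $p\le q$, so $W_q\to Y\to U$ factors through $U_q$. The family $\{FW_q\to FY\}_q$ is epimorphic, because $F/Y$ preserves $\varphi$ by Lemma~\ref{lem:slicing}. The map $FY\to FU$ is an epimorphism, because $\iota\in\T$. Hence $FU=\bigcup_qFU_q$.
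\end{proof}

An \emph{antichain} in $P$ is a set of elements no two of which have a common upper bound. We say that $P$ has \emph{calibre} $\kappa$ if, for every family $(p_\alpha)_{\alpha<\kappa}$, some element lies above $p_\alpha$ for $\kappa$ many $\alpha$. For $P\ne\emptyset$, let $\widehat P$ be the directed preorder of nonempty finite subsets of $P$, where $d\le d'$ if each element of $d$ lies below an element of $d'$.

\begin{lem}\label{lem:shapes}
Let $P$ be a shape of $\T$.
\begin{enumerate}
\item If $P$ has an antichain of size $\lambda\ge1$, then $\lambda$ is a shape.
\item If $\kappa$ is an infinite cardinal which is not a shape, while all cardinals in $[1,\kappa)$ are, then $P$ has calibre $\kappa$.
\item If $P\neq\emptyset$, then $\widehat P$ is a shape.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F$ be a $\T$-morphism between topoi. Given a nonempty family $(p_k)$ in $P$ and subobjects $V_k$ of an object, put $U_p=\bigcup_{p_k\le p}V_k$. This family is monotone, so $F(\bigcup_kV_k)=\bigcup_pFU_p$. If the $p_k$ form an antichain, each $U_p$ is contained in some $V_k$, and (1) follows. If the $p_k$ witness the failure of calibre $\kappa$, each $U_p$ is a union of fewer than $\kappa$ of the $V_k$. Under the hypothesis of (2) we get $FU_p\subseteq\bigcup_kFV_k$, so $\kappa$ would be a shape. This proves (2).

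For (3), consider a $\widehat P$-union $U=\bigcup_dU_d$. For $n\ge1$ put
\[ V_n=\bigcup_{p_1}\cdots\bigcup_{p_n}U_{\{p_1,\dots,p_n\}}. \]
This is an iterated $P$-union, so $FV_n\subseteq\bigcup_dFU_d$. If $P$ has an infinite antichain, then $F$ preserves the union $U=\bigcup_nV_n$ by (1), and we are done.

Otherwise we use a classical argument of Erd\H{o}s and Tarski. Call $q$ \emph{good} if the set ${\uparrow}q$ of elements above $q$ is directed. Every $p$ lies below a good element, since otherwise repeated splitting above $p$ would produce an infinite antichain. Let $q_1,\dots,q_n$ be a maximal antichain of good elements. Every $p$ then lies below an element of some ${\uparrow}q_k$. Hence every $d\in\widehat P$ lies below a set with at most $n$ elements, and $U=V_n$.
\end{proof}

\begin{thm}[The syntax of an admissible logic]\label{thm:syntax}
A geometric morphism $f$ lies in $\Hc_\T$ if and only if $f_*$ preserves epimorphisms, and $P$-unions for each shape $P$ of $\T$ which is empty, the discrete preorder $2$, or directed.
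\end{thm}
\begin{proof}
Necessity is clear, so suppose that $f_*$ satisfies the condition. If a shape $P$ is neither empty nor directed, then $2$ and $\widehat P$ are shapes by Lemma~\ref{lem:shapes}, and a $P$-union is a $\widehat P$-union of nonempty finite unions. Thus $f_*$ preserves $P$-unions for every shape $P$. By Proposition~\ref{prop:extraction}, it sends the legs of every $\T$-colimit to an epimorphic family. Since $\T$ is closed under kernels, $f_*$ preserves each $\varphi\in\T$, by Theorem~\ref{thm:completeness}(1) applied to $\{\varphi\}$.
\end{proof}

\subsection{A trichotomy}

\begin{prop}\label{prop:trichotomy}
One of the following holds.
\begin{enumerate}
\item[(a)] $\T$ is standard.
\item[(b)] Every shape is empty or directed, and some directed shape $D$ has no greatest element.
\item[(c)] For some infinite regular $\kappa$, every shape has calibre $\kappa$, and some directed shape $D$ has no cofinal subset of size $<\kappa$.
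\end{enumerate}
\end{prop}
\begin{proof}
First, some nonzero cardinal is not a shape. Otherwise $\T$ would contain every $\T_{[1,\kappa)}$. By \eqref{eq:standard} it would then contain every presheaf $\varphi$ on the poset $\{0<1\}$ for which $\varphi(0)$ is a singleton, as these have representable kernels. This contradicts boundedness.

Let $\kappa$ be the least nonzero cardinal which is not a shape. Since unions can be iterated, $\kappa$ is $2$ or infinite and regular. Let $\Lambda$ be $[0,\kappa)$ if $\emptyset$ is a shape, and $[1,\kappa)$ otherwise. Then $\Hc\subseteq\Hc_\Lambda$, so $\T_\Lambda\subseteq\T$.

Suppose that every shape has a cofinal subset of size $<\kappa$. By Proposition~\ref{prop:extraction}, every weight in $\T$ has a $\Lambda$-ary generating family, and so do its kernels. Hence $\T=\T_\Lambda$ by \eqref{eq:standard}.

Suppose instead that some shape $P$ has no such subset. If $\kappa=2$, then (b) holds with $D=P$, by Lemma~\ref{lem:shapes}(1). If $\kappa$ is infinite, then (c) holds with $D=\widehat P$, by Lemma~\ref{lem:shapes}(2) and (3). Here we use that the union of a cofinal subset of $\widehat P$ is cofinal in $P$.
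\end{proof}

\begin{cor}[Four finitary fragments]\label{cor:four}
Either $\T$ has a directed shape without greatest element, or $\T=\T_\Lambda$ for one of the four arities $[1,2)$, $[0,2)$, $[1,\omega)$, $[0,\omega)$. These four give the only closed admissible logics between regular and coherent logic.
\end{cor}
\begin{proof}
The other standard doctrines have the chain $\omega$ as a shape, so the first claim follows from the trichotomy. If $D$ is directed without greatest element, then $\upsilon_D$ is not finitely generated, so it does not lie in $\T_{[0,\omega)}$.
\end{proof}

\section{A concept without a name}\label{sec:counter}

Fix a directed preorder $D$ without greatest element; it has no finite cofinal subset. We regard $D$ as an alphabet. We write $s$ for finite words, $\varepsilon$ for the empty word, and $I$ for the set of words of length two, which we call \emph{indices}. Consider propositional variables $b_{i,s}$, for $i\in I$ and words $s$, subject to
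\begin{equation}\label{eq:theory}
b_{i,sp}\le b_{i,sq}\ \ (p\le q),\qquad b_{i,s}=\bigvee_{p\in D}b_{i,sp},\qquad b_{i,sj}\le b_{j,s}\ \ (j\in I).
\end{equation}
In any model, the geometric sentences $Y_s=\bigvee_ib_{i,s}$ satisfy
\begin{equation}\label{eq:implicit}
Y_{sp}\le Y_{sq}\ \ (p\le q),\qquad Y_s=\bigvee_{p\in D}Y_{sp},\qquad Y_{sj}\le b_{j,s}\le Y_s\ \ (j\in I).
\end{equation}
They are the only solution of this system, since \eqref{eq:implicit} implies
\begin{equation}\label{eq:unique}
Y_s=\bigvee_p\bigvee_qY_{spq}\le\bigvee_jb_{j,s}\le Y_s.
\end{equation}
Thus $Y_\varepsilon$ is implicitly definable in any fragment having $D$ as a shape. In this section we prepare the proof that, in cases (b) and (c) of the trichotomy, it is not explicitly definable.

\subsection{The space of models}

\begin{constr}
Let $S$ be the set of families $\tau=(\tau_i)_{i\in I}$ of sets of words such that, for all $i,j\in I$ and all words $s$:
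\begin{enumerate}
\item[(S1)] $\{p\in D\mid sp\in\tau_i\}$ is upward closed, and it is nonempty exactly when $s\in\tau_i$;
\item[(S2)] if $sj\in\tau_i$, then $s\in\tau_j$.
\end{enumerate}
The sets $b_{i,s}=\{\tau\in S\mid s\in\tau_i\}$ satisfy \eqref{eq:theory}, and we give $S$ the topology they generate. Let $0\in S$ be the family of empty sets, and put
\[ \Omega=\bigcup_ib_{i,\varepsilon}=S\setminus\{0\}. \]
A subset $x\subseteq S$ is \emph{supported on} $W\subseteq I$ if membership of $\tau$ in $x$ depends only on $(\tau_i)_{i\in W}$.
\end{constr}

Because of (S2), the coordinates of a point cannot be changed independently. The next construction gives a substitute: a finite path from a neighbourhood of one point to another point.

\begin{constr}[Paths]\label{constr:path}
Fix $Z\subseteq I$, points $\tau,\sigma\in S$ which agree on $Z$, and $h\in D$. Call a letter \emph{high} if it is $\ge h$, and \emph{low} otherwise. Call an index \emph{low} if its first letter is low. The \emph{rank} $\rho(s)$ of a word is the position, counted from $1$, of its last low letter; it is $0$ if there is none. For $n\ge0$, let $\Theta_n$ be the set of words of rank $<n$ in $\bigcup_i\tau_i$, and define $\sigma^n$ by
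\[ \sigma^n_i=\sigma_i\quad(i\in Z),\qquad\sigma^n_i=\sigma_i\cup\Theta_n\quad(i\notin Z). \]
For $n\ge1$ and a set $V\subseteq I\setminus Z$ of low indices, let $\sigma^{n,V}$ be the family which agrees with $\sigma^{n-1}$ on $V$ and with $\sigma^n$ elsewhere. Note that it agrees with $\sigma^{n-1}$ on all of $V\cup Z$, and that $\sigma^0=\sigma$.
\end{constr}

\begin{lem}\label{lem:path}
All $\sigma^n$ and $\sigma^{n,V}$ lie in $S$. For every open set $x\ni\tau$ there is an $N$, independent of $h$, such that $\sigma^N\in x$.
\end{lem}
\begin{proof}
Condition (S1) is stable under unions of sets of words, so it holds for $\bigcup_i\tau_i$, and it suffices to check it for $\Theta_n$. This follows from three observations: $\rho(s)\le\rho(sq)\le\rho(sp)$ whenever $p\le q$; $\rho(sp)=\rho(s)$ for high $p$; and every nonempty upward closed subset of $D$ contains a high letter, by directedness.

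We check (S2) for $\sigma^{n,V}$, which includes $\sigma^n$ as the case $V=\emptyset$. Let $sj\in\sigma^{n,V}_i$. If $sj\in\sigma_i$, then $s\in\sigma_j$. Otherwise $sj\in\Theta_n$, so $s\in\Theta_n$, and $s\in\tau_j$ by (S2) for $\tau$. This settles the case $j\notin V\cup Z$, and also the case $j\in Z$, where $\tau_j=\sigma_j$. If $j\in V$, then $j$ is low, so $\rho(s)<\rho(sj)<n$ and $s\in\Theta_{n-1}$.

Finally, $x$ contains a finite intersection $\bigcap_kb_{i_k,s_k}$ containing $\tau$. Any $N$ larger than the lengths of the $s_k$ will do.
\end{proof}

\subsection{Two families of sentences}
We treat the two non-standard cases in turn. In each we exhibit a family of subsets of $S$ which is closed under the available connectives and omits $\Omega$.

\begin{prop}[Directed disjunctions]\label{prop:caseb}
There is a family $\mc B$ of subsets of $S$ which contains $\emptyset$ and all $b_{i,s}$, is closed under finite intersections and directed unions, and does not contain $\Omega$.
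\end{prop}
\begin{proof}
For $x\subseteq S$ put $W(x)=\{i\in I\mid x\subseteq b_{i,\varepsilon}\}$. Let $\mc B$ consist of the open sets $x$ which are supported on $W(x)$. It contains $\emptyset$, $S$ and all $b_{i,s}$. It is closed under binary intersections, because $W$ reverses inclusions.

For an index $j=pq$, define $\pi^j$ as follows. Let $\pi^j_j$ be empty. For $i\ne j$, let $\pi^j_i$ be the set of words with no two consecutive letters $pq'$ such that $q'\le q$. Then (S1) holds because $\{q'\mid q'\not\le q\}$ is nonempty and upward closed, and (S2) holds because no such word ends in $j$. So $\pi^j\in\Omega\setminus b_{j,\varepsilon}$. It follows that $W(\Omega)=\emptyset$, and since $\emptyset\ne\Omega\ne S$ we get $\Omega\notin\mc B$.

Moreover, $\pi^j\in b_{i,s}$ whenever the first letter of $j$ occurs in neither $i$ nor $s$. Hence, if $x$ is open and nonempty, the indices in $W(x)$ have only finitely many first letters.

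Let $x=\bigcup_ex_e$ be a directed union of members of $\mc B$, and put $Z=W(x)=\bigcap_eW(x_e)$. Let $\tau\in x_{e_0}$, and let $\sigma\in S$ agree with $\tau$ on $Z$. We must show that $\sigma\in x$. By the previous paragraph we can choose $h$ so that all indices in $W(x_{e_0})$ are low. Perform Construction~\ref{constr:path}. By Lemma~\ref{lem:path}, it suffices to prove that $\sigma^n\in x$ implies $\sigma^{n-1}\in x$ for $n\ge1$.

Suppose that $\sigma^n\in x_e$, where we may take $e\ge e_0$. As $x_e$ is open, there is a finite $K\subseteq I$ such that every point agreeing with $\sigma^n$ on $K$ lies in $x_e$. By directedness there is $e'\ge e$ with $W(x_{e'})\cap K\subseteq Z$. The set $V=W(x_{e'})\setminus Z$ consists of low indices and is disjoint from $K$. Thus $\sigma^{n,V}\in x_e\subseteq x_{e'}$. Since $\sigma^{n,V}$ agrees with $\sigma^{n-1}$ on $W(x_{e'})$, we conclude that $\sigma^{n-1}\in x_{e'}$.
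\end{proof}

\begin{prop}[Disjunctions of calibre $\kappa$]\label{prop:casec}
Let $\kappa$ be infinite and regular, and suppose that $D$ has no cofinal subset of size $<\kappa$. There is a family $\mc B$ of subsets of $S$ which contains all $b_{i,s}$, is closed under finite intersections and under $P$-unions for all $P$ of calibre $\kappa$, and does not contain $\Omega$.
\end{prop}
\begin{proof}
Call a subset of $I$ \emph{thin} if it has size $<\kappa$. By hypothesis, every thin set consists of low indices for a suitable $h$. Let $\mc B$ be the family of open sets supported on some thin set. It contains the $b_{i,s}$ and is closed under finite intersections.

Given a thin $W$, choose $h$ making it low. Let $\tau_i$ be empty for low $i$, and the set of all words in high letters for the other $i$. Then $\tau\in\Omega$, and $\tau$ agrees with $0$ on $W$. So $\Omega\notin\mc B$.

Let $x=\bigcup_{e\in P}x_e$ be a $P$-union, where $P$ has calibre $\kappa$ and $x_e\in\mc B$ is supported on the thin set $W_e$. We claim that there is a thin $Z$ with the following property:
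\[ \text{for all $e$ and all thin $K$, some $e'\ge e$ satisfies $W_{e'}\cap K\subseteq Z$.} \]
Suppose not. For $\alpha<\kappa$, apply the failure of the property to $Z=\bigcup_{\beta<\alpha}K_\beta$. This recursively yields elements $e_\alpha$ and pairwise disjoint thin sets $K_\alpha$ such that $W_{e'}$ meets $K_\alpha$ whenever $e'\ge e_\alpha$. Some $e'$ lies above $e_\alpha$ for $\kappa$ many $\alpha$, so $W_{e'}$ is not thin. This contradiction proves the claim.

We show that $x$ is supported on $Z$. Let $\tau\in x_e$, and let $\sigma\in S$ agree with $\tau$ on $Z$. Take $N$ as in Lemma~\ref{lem:path} for the open set $x_e$. Choose $e=e_N\le e_{N-1}\le\dots\le e_0$ with $W_{e_{n-1}}\cap W_{e_n}\subseteq Z$. Only now choose $h$, making every $W_{e_n}$ low, and perform Construction~\ref{constr:path}. Then $\sigma^N\in x_{e_N}$.

Suppose that $\sigma^n\in x_{e_n}$ with $n\ge1$. The set $V=W_{e_{n-1}}\setminus Z$ is disjoint from $W_{e_n}$, so $\sigma^{n,V}\in x_{e_n}\subseteq x_{e_{n-1}}$. Since $\sigma^{n,V}$ agrees with $\sigma^{n-1}$ on $W_{e_{n-1}}$, we get $\sigma^{n-1}\in x_{e_{n-1}}$. By downward induction, $\sigma=\sigma^0\in x$.
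\end{proof}

\subsection{From sentences to algebras}
A $\T$-algebra has other objects besides sentences, and quantifying over them could in principle produce new sentences. The next result rules this out. A \emph{$\T$-union} is a $P$-union for a shape $P$ of $\T$; it is a $\T$-colimit, with weight $\upsilon_P$.

\begin{prop}[Realisation]\label{prop:realisation}
Let $S$ be any set, and let $\mc B$ be a family of subsets of $S$ closed under finite intersections and $\T$-unions. There are a small $\T$-algebra $\mc A$ and a $\T$-morphism $\gamma\colon\mc A\to\Set^S$ which identifies the poset of subterminal objects of $\mc A$, with its $\T$-unions, with $\mc B$.
\end{prop}
\begin{proof}
Let $\mc E$ be the topos of sheaves on the poset $\mc B$ for the coverage given by $\T$-unions. Its subterminal objects are the \emph{ideals}, that is, the downward closed subsets of $\mc B$ closed under $\T$-unions. We identify $\mc B$ with the principal ideals; this respects finite meets and $\T$-unions. Let $\mc A$ be the least subalgebra of $\mc E$ containing $\mc B$. The inclusion of $\mc B$ in the powerset of $S$ induces an inverse image functor $\mc E\to\Set^S$, and we let $\gamma$ be its restriction.

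\emph{The algebra $\mc A$ is small.} A geometric morphism into $\mc E$ is a map $M$ from $\mc B$ to subterminal objects which preserves finite meets and $\T$-unions. For $f\in\Hc$ the map $f_*M$ is again of this kind, and $N\le f_*M$ if and only if $f^*N\le M$. So $\mc E$ is formally in $\Hc$, with $\ran_fM=f_*M$, and $\mc B\subseteq\Syn^\Hc(\mc E)$. By Remark~\ref{rem:locus}, $\mc A$ is contained in the small category $\Syn^\Hc(\mc E)$.

\emph{Its subterminal objects lie in $\mc B$.} Let $\mc K$ be the least class of objects of $\mc E$ which contains $\mc B$ and is closed under quotients and $\T$-unions. By induction, $\|K\|\in\mc B$ for all $K\in\mc K$. So it suffices to prove $\mc A\subseteq\mc K$.

Call $Y\in\mc E$ \emph{separated} if the equaliser of any two maps $b\rightrightarrows Y$ with $b\in\mc B$ lies in $\mc B$. Separated objects are closed under subobjects and finite products. Moreover,
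\begin{equation}\label{eq:pullback}
\text{if $Y$ is separated and $K,K'\in\mc K$, then every pullback $K\times_YK'$ lies in $\mc K$.}
\end{equation}
For $K,K'\in\mc B$, this pullback is the equaliser of two maps out of $K\wedge K'$. The general case follows by induction on $K$ and then on $K'$, since quotients and unions are stable under pullback. Hence the separated objects of $\mc K$ contain $\mc B$ and are closed under finite limits. It remains to show that they are closed under $\T$-colimits.

Let $Y=\varphi*M$, where $\varphi\in\T$ and the values of $M$ are separated objects of $\mc K$. By Proposition~\ref{prop:extraction}, $Y$ is a $\T$-union of quotients of values of $M$, so $Y\in\mc K$. For the same reason $\varphi_{pq}*M\in\mc K$ for all $p,q$. Let $V$ be the equaliser of $u,u'\colon b\to Y$. The set
\[ \mc I=\{b_0\in\mc B\mid V\wedge b_0\in\mc B\} \]
is an ideal. Suppose that $b_0\le b$, and that the restrictions of $u$ and $u'$ to $b_0$ factor through the legs at $p$ and $q$. Then $V\wedge b_0$ is the pullback of $\varphi_{pq}*M\to Mc_p\times Mc_q$ along a map out of $b_0$. By \eqref{eq:pullback} it is a subterminal object in $\mc K$, so $b_0\in\mc I$. Such $b_0$ cover $b$, since the legs are jointly epimorphic. Therefore $b\in\mc I$, which says that $V\in\mc B$.
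\end{proof}

\section{Two Lindstr\"om theorems}\label{sec:lindstrom}

We can now assemble the pieces.

\subsection{Conceptual completeness}

\begin{thm}[The conceptually complete fragments]\label{thm:main}
For an admissible logic $\Hc$ with doctrine $\T$, the following are equivalent:
\begin{enumerate}
\item the closure $\Hc_\T$ is conceptually complete;
\item every Morita-equivalence between small $\T$-algebras is an equivalence;
\item $\T=\T_\Lambda$ for some arity $\Lambda$.
\end{enumerate}
These conditions hold whenever $\Hc$ itself is conceptually complete.
\end{thm}
\begin{proof}
$(3)\Rightarrow(1)$. Here $\Hc_\T=\Hc_\Lambda$, and Theorem~\ref{thm:standard} applies.

$(1)\Rightarrow(2)$. A Morita-equivalence $g\colon\mc A\to\mc A'$ extends to an equivalence of classifying topoi, which restricts to an equivalence of their syntactic categories. By conceptual completeness this restriction is $g$. The same argument, applied to $\Hc$, proves the last sentence of the theorem.

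$(2)\Rightarrow(3)$. Suppose that $\T$ is not standard, and let $D$ be as in case (b) or (c) of Proposition~\ref{prop:trichotomy}. Proposition~\ref{prop:caseb} or \ref{prop:casec} provides a family $\mc B$ which contains the $b_{i,s}$, is closed under finite intersections and $\T$-unions, and omits $\Omega$. Let $\gamma\colon\mc A\to\Set^S$ realise it as in Proposition~\ref{prop:realisation}, and regard $\mc A$ as a subalgebra of $\mc X=\Cl_\T(\mc A)$.

Since $D$ is a shape, \eqref{eq:theory} holds in $\mc X$. So the subterminal objects $Y_s=\bigvee_ib_{i,s}$ of $\mc X$ satisfy \eqref{eq:implicit}. Let $\mc A'$ be the least subalgebra of $\mc X$ containing $\mc A$ and all $Y_s$. Any $\T$-morphism $G$ from $\mc A'$ to a topos preserves \eqref{eq:implicit}, so the computation \eqref{eq:unique} gives
\begin{equation}\label{eq:preserved}
GY_s=\bigvee_iGb_{i,s}.
\end{equation}

\emph{The algebra $\mc A'$ is small.} Apply \eqref{eq:preserved} to the restriction of $f_*x^*$, for $f\in\Hc$. Since $\theta^{f,x}$ is invertible at each $b_{i,s}$ and its domain is cocontinuous, it is invertible at $Y_s$. Thus $\mc A'\subseteq\Syn^\Hc(\mc X)$ by Remark~\ref{rem:locus}.

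\emph{The inclusion $\mc A\subseteq\mc A'$ is a Morita-equivalence.} A $\T$-morphism $M\colon\mc A\to\mc E$ extends to the inverse image functor $\overline M\colon\mc X\to\mc E$, where $\overline MX=\colim_{a\to X}Ma$. Its restriction to $\mc A'$ is a $\T$-morphism extending $M$. Conversely, let $G\colon\mc A'\to\mc E$ be a $\T$-morphism and $M=G|_{\mc A}$. There is a canonical transformation $\overline M|_{\mc A'}\Rightarrow G$, natural in $G$. It is invertible on $\mc A$, and at each $Y_s$ by \eqref{eq:preserved}, hence everywhere by Remark~\ref{rem:locus}. So $M\mapsto\overline M|_{\mc A'}$ is quasi-inverse to restriction.

\emph{The inclusion is not an equivalence.} The functor $\overline\gamma$ sends the subterminal objects of $\mc A$ into $\mc B$, whereas $\overline\gamma\,Y_\varepsilon=\Omega\notin\mc B$. So $Y_\varepsilon\notin\mc A$, and (2) fails.
\end{proof}

\begin{exa}[A proper class of incomplete logics]
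For a set $K$ of infinite regular cardinals, let $\Hc_K$ be the class of flat morphisms whose direct image preserves unions of $\lambda$-chains for all $\lambda\in K$. It is a closed admissible logic of the form $\Hc_\Phi$, by Example~\ref{exa:admissible}.

Let $\mu\notin K$ be infinite and regular. The bounded subsets of $\mu$ are closed under finite unions and under unions of $\lambda$-chains for $\lambda\in K$. By induction on derivations, a function into $\mu$ which is bounded on each member of a $\Phi$-cover is bounded. So the proper initial segments of $\mu$ do not form a $\Phi$-cover in $\Set$, and by Theorem~\ref{thm:completeness} the chain $\mu$ is not a shape. The logics $\Hc_K$ are therefore pairwise distinct.

A union of infinitely many subobjects is the union of a chain of smaller unions. It follows that $\Hc_K$ is standard, and hence conceptually complete, exactly when $K$ is an initial segment of the infinite regular cardinals. The simplest failure is $K=\{\omega_1\}$.
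\end{exa}

\subsection{Interpolation}
Consider morphisms $g\colon\mc C\to\mc A_1$ and $f\colon\mc C\to\mc A_2$ of small $\T$-algebras. A \emph{lax square} on this span consists of morphisms $v\colon\mc A_1\to\mc D$ and $u\colon\mc A_2\to\mc D$ with a transformation $vg\Rightarrow uf$. \emph{Interpolation} for the square requires in particular that, whenever $va_1\le ua_2$ for subterminal objects $a_1$ and $a_2$, some subterminal $c\in\mc C$ satisfies $a_1\le gc$ and $fc\le a_2$. A doctrine has the \emph{interpolation property} if its cocomma squares have interpolation \cite[\S1]{DLY26}. Coherent logic has it, by a theorem of Pitts \cite{Pit87} reproved in \cite{DLY26}.

\begin{thm}[Interpolation is finitary]\label{thm:interpolation}
If $\T$ is not one of the four doctrines of Corollary~\ref{cor:four}, there is a span of small $\T$-algebras on which no lax square has interpolation. Thus coherent logic has the largest doctrine among admissible logics with the interpolation property.
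\end{thm}
\begin{proof}
Let $D$ be a directed shape without greatest element. Let $\gamma\colon\mc A\to\Set^D$ realise the powerset of $D$, as in Proposition~\ref{prop:realisation}. Let $L$ be the free meet-semilattice on generators $l_d$ for $d\in D$. Define $f,g\colon\T(L)\to\mc A$ by
\[ g(l_d)=D,\qquad f(l_d)=D\setminus{\downarrow}d. \]
In any lax square, the transformation forces $u(D\setminus{\downarrow}d)=1$, and hence $u({\downarrow}d)=u(\emptyset)$. Since $u$ preserves the $\T$-union $D=\bigcup_d{\downarrow}d$, we get $v(D)=1=u(\emptyset)$.

An interpolant would be a downward closed $c\subseteq L$ with $gc=D$ and $fc=\emptyset$. Applying $\gamma$, we have $gc=\bigcup_{l\in c}g(l)$, so $c$ is nonempty. Thus $c$ contains some $l_{d_1}\wedge\dots\wedge l_{d_n}$, and $fc\supseteq D\setminus\bigcup_k{\downarrow}d_k$. This set is nonempty because $D$ has no finite cofinal subset, a contradiction.
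\end{proof}

\section{Beyond admissibility}\label{sec:boundary}

The results of Section~\ref{sec:proof} do not depend on admissibility. We conclude by using them to test the hypotheses of the main theorem, and to settle tightness.

\subsection{Both hypotheses are needed}

\begin{exa}[Without quantifiers]
Let $\kappa$ be infinite and regular, and let $\Phi$ consist of the cardinals $\lambda<\kappa$, seen as presheaves on the terminal category. Then $\Hc_\Phi$ is \emph{$\kappa$-ary disjunctive logic}: the direct images are required to preserve coproducts of size $<\kappa$. Its doctrine preserves slicing, as in Example~\ref{exa:admissible}. The $\Phi$-covers are the families refined by a decomposition into fewer than $\kappa$ summands, so the doctrine is not standard.

Nevertheless, this logic is conceptually complete. A small algebra $\mc A$ is closed in its classifying topos under finite limits and coproducts of size $<\kappa$, hence under retracts and summands. By Theorem~\ref{thm:definability}, an object of the syntactic category is such a coproduct $X=\coprod_kU_k$, where each $U_k\to X$ factors through some $a_k\in\mc A$. Then $U_k$ is a retract of the summand $a_k\times_XU_k$ of $a_k$, so $X\in\mc A$. The case $\kappa=\omega$ is due to \cite{DLTY26a}.
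\end{exa}

\begin{exa}[Without constants]
Let $\Phi$ consist of $\iota$ and the weight $\y l_1\cup\y l_2$ on the free meet-semilattice on $l_1,l_2$. This is regular logic with binary disjunction of \emph{sentences} only. The functor $X\mapsto X^2$ on $\Set$ preserves $\Phi$, but its slice over $\{0,1\}$ does not preserve the union $\{0\}\cup\{1\}$. By Corollary~\ref{cor:closure} and Lemma~\ref{lem:slicing}, $\T_\Phi$ does not preserve slicing. Since an \'etale map classifier would force it to do so \cite{DLY26}, this also supplies the example of a logic without such a classifier that is lacking there.

Again, $\Hc_\Phi$ is conceptually complete. Let $\mc A$ be a small algebra and $X$ a $\Phi$-compact object of its classifying topos. By induction on derivations, there are maps $a_k\to X$ from $\mc A$ and subterminal objects $V_k$, for $1\le k\le n$ with $n\geq1$, such that $\|X\|\le\bigvee_kV_k$ and each $a_k\times V_k\to X\times V_k$ is an epimorphism. The object $\|X\|=\bigvee_k\|a_k\|$ lies in $\mc A$, so it is compact. It is therefore covered by a nonempty finite family of objects $b\in\mc A$, each with $\|b\|$ below some $V_k$. Passing to these $\|b\|$, we may assume $V_k\in\mc A$.

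Suppose that each $a_k\times_Xa_k$ lies in $\mc A$. Since $\T_{[1,2)}\subseteq\T_\Phi$, the argument of Theorem~\ref{thm:standard} gives $X\times V_k\in\mc A$. The presheaf $j_*X\times\bigcup_k\y V_k$ is then $\Phi$-covered by representables and has representable kernels. So it lies in $\T_\Phi(\mc A)$, and its sheafification $X$ lies in $\mc A$. As in Theorem~\ref{thm:standard}, this applies first to compact subobjects of objects of $\mc A$, and then to all objects of the syntactic category.
\end{exa}

\subsection{Not everything is tight}
The inclusion $\T\subseteq\T^{\Hc_\T}$ is \emph{tight} if every $\T$-morphism from a small $\T^{\Hc_\T}$-algebra to a topos is a $\T^{\Hc_\T}$-morphism. It is asked in \cite[\S5.2]{DLTY26b} whether this always holds.

\begin{thm}\label{thm:tight}
There is a bounded doctrine $\T$ with $\Hc_\T=\Hc_{\mathrm{matte}}$ whose inclusion into $\T^{\Hc_\T}$ is not tight.
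\end{thm}
\begin{proof}
Consider the free lex category on an arrow $u\colon c\to d$ and an isomorphism $c\cong c\times c$. Let $\varphi$ be the image of $\y u$, and let $\T$ be the least doctrine containing $\varphi$. The $\T$-morphisms are the lex functors preserving the colimits $\varphi*M$ \cite[\S3]{GL12}.

A lex functor $F$ between topoi which preserves epimorphisms preserves $\varphi$. Conversely, suppose that $F$ preserves $\varphi$, and let $Y\to X$ be an epimorphism. The countable power $Y^{\mathbb N}$ is isomorphic to its square, and composing with a projection gives an epimorphism $Y^{\mathbb N}\to Y\to X$. Hence $F(Y^{\mathbb N})\to FX$ is an epimorphism, and so is $FY\to FX$. Thus $\Hc_\T=\Hc_{\mathrm{matte}}$. This logic is bounded and $\T\subseteq\T_{[1,2)}$, so $\T$ is a bounded doctrine. The algebras of $\T^{\Hc_\T}$ are the exact categories \cite[\S3]{DLTY26a}.

Let $\mc A$ be the exact category of finite $\mathbb Z/2$-sets. An object of $\mc A$ isomorphic to its square has at most one element. So $Mu$ is monic for every model $M$ in $\mc A$, and every lex functor $\mc A\to\Set$ is a $\T$-morphism. The fixed point functor is lex, but it does not preserve the epimorphism $\mathbb Z/2\to1$.
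\end{proof}

\begin{rem}[What remains]
We have not classified the conceptually complete logics outside the admissible ones, and the two examples above show that the list there is longer. In particular, we do not know whether every closed logic whose doctrine is contained in that of pretopoi is conceptually complete.
\end{rem}

\begin{thebibliography}{DLTY26b}

\bibitem[AR94]{AR94} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem[DLTY26a]{DLTY26a} I.~Di~Liberti, U.~Tarantino, and L.~Ye. Conceptual completeness for subgeometric logics. Preprint, arXiv:2607.02250, 2026.

\bibitem[DLTY26b]{DLTY26b} I.~Di~Liberti, U.~Tarantino, and L.~Ye. Logics vs doctrines, a mirror symmetry. Preprint, arXiv:2610.29771, 2026.

\bibitem[DLY25]{DLY25} I.~Di~Liberti and L.~Ye. Logic and concepts in the 2-category of topoi. Preprint, arXiv:2504.16690, 2025.

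\bibitem[DLY26]{DLY26} I.~Di~Liberti and L.~Ye. Craig interpolation for subgeometric logics. Preprint, arXiv:2601.11221, 2026.

\bibitem[GL12]{GL12} R.~Garner and S.~Lack. Lex colimits. \emph{Journal of Pure and Applied Algebra}, 216(6):1372--1396, 2012.

\bibitem[HGJX18]{HGJX18} W.~K. Ho, J.~Goubault-Larrecq, A.~Jung, and X.~Xi. The Ho--Zhao problem. \emph{Logical Methods in Computer Science}, 14(1), 2018.

\bibitem[Joh81]{Joh81} P.~T. Johnstone. Scott is not always sober. In \emph{Continuous Lattices}, Lecture Notes in Mathematics 871, pages 282--283. Springer, 1981.

\bibitem[Koc89]{Koc89} A.~Kock. Postulated colimits and left exactness of Kan extensions. Preprint, Aarhus Universitet, 1989.

\bibitem[Lin69]{Lin69} P.~Lindstr\"om. On extensions of elementary logic. \emph{Theoria}, 35:1--11, 1969.

\bibitem[Mak87]{Mak87} M.~Makkai. Stone duality for first order logic. \emph{Advances in Mathematics}, 65(2):97--170, 1987.

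\bibitem[MR77]{MR77} M.~Makkai and G.~E. Reyes. \emph{First Order Categorical Logic}. Lecture Notes in Mathematics 611. Springer, 1977.

\bibitem[MY26]{MY26} C.~Mair and L.~Ye. Conceptual completeness and exodromy. Preprint, arXiv:2612.03942, 2026.

\bibitem[Pit87]{Pit87} A.~M. Pitts. Interpolation and conceptual completeness for pretoposes via category theory. In \emph{Mathematical Logic and Theoretical Computer Science}, pages 301--327. Marcel Dekker, 1987.

\bibitem[Saa25]{Saa25} G.~Saadia. Extending conceptual completeness via virtual ultracategories. Preprint, 2025.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L. Verdier. \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, tome~2. Lecture Notes in Mathematics 270. Springer, 1972.

\bibitem[Shu12]{Shu12} M.~Shulman. Exact completions and small sheaves. \emph{Theory and Applications of Categories}, 27:97--173, 2012.

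\end{thebibliography}

\end{document}
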